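\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Next}{Next}
\DeclareMathOperator{\Fail}{Fail}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\range}{range}
\newcommand{\Ew}{\mathcal{E}_{\mathrm w}}
\newcommand{\Es}{\mathcal{E}_{\mathrm s}}
\newcommand{\Sw}{\mathcal{S}_{\mathrm w}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\cat}{{}^{\frown}}

\title[The theory of the effectively closed Muchnik degrees]{The Theory of the Effectively Closed Muchnik Degrees Computes the $\omega$-Jump of Kleene's $\mathcal{O}$}
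\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Muchnik reducibility; $\Pi^0_1$ class; first order theory; Kleene's $\mathcal O$.}
\subjclass[2020]{03D30, 03D35, 03D55}

\begin{document}

\begin{abstract}
We show that the theory of the lattice $\Ew$ of Muchnik degrees of nonempty $\Pi^0_1$ subsets of Cantor space is $1$-equivalent to the $\omega$-jump of Kleene's $\KO$. This proves a conjecture of Cole and Simpson. In fact, $(\NN,+,\times,\KO)$ is interpretable in $\Ew$ without parameters. We obtain the same $1$-degree for the theory of the lattice $\Sw$ arising from Baire space, and for the theory of every nontrivial principal initial segment of either lattice. Every presentation of any of these lattices computes $\KO$.
\end{abstract}

\maketitle

\section{Introduction}

The definition of a degree structure puts an upper bound on the complexity of its first order theory, and for the best known structures this bound is attained. The theories of the Turing degrees and of the $m$-degrees are $1$-equivalent to second order arithmetic \cite{Simpson77,NS}. The theories of the c.e.\ Turing degrees and of the degrees of c.e.\ equivalence relations are $1$-equivalent to first order arithmetic \cite{NSS,ASS}. The Medvedev and Muchnik lattices reach third order arithmetic \cite{LNS,Shafer11}.

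This paper concerns the effective part of the Muchnik lattice. For $P,Q\subseteq\omega^\omega$, one says that $P$ is \emph{Muchnik reducible} to $Q$, written $P\leq_{\mathrm w}Q$, if
\[
(\forall y\in Q)(\exists x\in P)[x\leq_{\mathrm T}y].
\]
The degrees of the nonempty $\Pi^0_1$ subsets of $2^\omega$ form a countable distributive lattice $\Ew$. It is an initial segment of the lattice $\Sw$ of degrees of nonempty $\Pi^0_1$ subsets of $\omega^\omega$. If one asks that a single Turing functional produce $x$ from $y$, one obtains Medvedev reducibility, and the counterpart of $\Ew$ is then called $\Es$.

Simpson \cite{Simpson07} showed that $\Ew$ contains a natural copy of the c.e.\ Turing degrees. It also contains many specific degrees arising from randomness, diagonal noncomputability and hyperarithmetical theory; see the survey \cite{Simpson11}. Binns and Simpson \cite{BS} embedded every countable distributive lattice in $\Ew$, Binns \cite{Binns} proved a splitting theorem, and Binns, Shore and Simpson \cite{BSS} proved density.

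What sets $\Ew$ apart from the usual local structures is that its ordering is not arithmetical in the indices. Cole and Simpson \cite{CS} showed that it is $\Pi^1_1$-complete. The natural upper bound for $\Th(\Ew)$ is therefore $\KO^{(\omega)}$, the $\omega$-jump of Kleene's $\KO$, and they conjectured that this bound is attained (see also \cite{Cole,Shafer12}). The closest earlier work is that of Shafer \cite{Shafer12}. He proved that $\Th(\Es)$ is $1$-equivalent to true arithmetic, and that $\mathbf 0'''$ is the least degree of a presentation of the lattice $\Es$. For $\Ew$ he proved that the $\exists\forall\exists$-theory in the language of lattices is undecidable. To our knowledge, it was not known whether $\Th(\Ew)$ computes even true arithmetic.

We prove the conjecture, by interpreting $(\NN,+,\times,\KO)$ in $\Ew$ without parameters (Theorem~\ref{thm:main}). We then show that $\Sw$, and each initial segment $[\mathbf 0,\mathbf b]$ of $\Ew$ or $\Sw$ with $\mathbf b>\mathbf 0$, also has theory $1$-equivalent to $\KO^{(\omega)}$ (Theorem~\ref{thm:segments}). For each of these lattices, the degree of $\KO$ is the least degree of a presentation (Theorem~\ref{thm:presentations}).

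\subsection{Outline of proof}

For $\Ew$ we follow the plan that Andrews, Schweber and Sorbi \cite{ASS} used for ceers. The vertices of a graph are minimal parts of a parameter, and an edge is recorded by gluing two vertices together. Codes whose graphs yield models of Robinson's $Q$ are compared by coding finite bijections, and the numbers that have a counterpart in every such model form a copy of $\NN$. (Comparison maps between coded models go back to earlier work on the c.e.\ degrees; see \cite{NSS}.) As in the treatment of light ceers in \cite{ASS}, we have no control over the vertices of an arbitrary code, so we join two vertices through a fresh intermediate degree.

Section~\ref{sec:components} supplies these intermediate degrees. The vertices in a code pairwise join to the top of $\Ew$, and the reals witnessing that they lie below the top need not be hyperarithmetical. A forcing argument glues one pair of vertices, however complicated the witnesses are. A diagonal argument at the level of $\Pi^1_1$ predicates then keeps different gluings apart. Section~\ref{sec:graphs} uses this to code both graphs and finite maps. In Section~\ref{sec:arithmetic} we remove the parameters and define $\KO$.

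The forcing argument uses a special property of the top of $\Ew$, so other initial segments require a different coding. In Section~\ref{sec:graphs2} we code a model of arithmetic whose successor function has a positive existential definition. The standard part of any model of this kind is $\Pi^1_1$ in the indices. In Section~\ref{sec:segments} we use this to show that the standard part is itself coded, which makes standardness a first order property of the parameters.

\section{Background material}

Our reference for hyperarithmetical theory is \cite{Sacks}. A \emph{real} is an element of $\omega^\omega$, a \emph{tree} is a subtree of $\omega^{<\omega}$, and $[T]$ is the set of paths through the tree $T$. All pointclasses are lightface.

\subsection{Upward closed classes}

For $P\subseteq\omega^\omega$ let $P\up$ be the class of reals that compute a member of $P$, and let $x\up=\{x\}\up$. Thus $P\leq_{\mathrm w}Q$ if and only if $Q\up\subseteq P\up$. Let $\UU$ be the collection of $\Sigma^0_3$ classes $U$ with $U=U\up$. A sequence in $\UU$ is \emph{uniform} if it has a computable sequence of $\Sigma^0_3$ indices. The collection $\UU$ is effectively closed under finite intersections and under unions of uniform sequences.

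\begin{fact}\label{fact:sigma3}
The following hold:
\begin{enumerate}
\item If $P$ is $\Sigma^0_3$ then $P\up\in\UU$, uniformly in an index for $P$.
\item Every member of $\UU$ is $[T]\up$ for some computable tree $T$.
\end{enumerate}
\end{fact}

\begin{proof}
Write $P=\{y\mid\exists a\forall b\exists c\,R(y{\restriction}c,a,b)\}$ with $R$ computable. Then $x\in P\up$ if and only if there are $e,a$ such that $\Phi_e^x$ is total and $\forall b\exists c\,R(\Phi_e^x{\restriction}c,a,b)$. This gives (1). For (2), consider the reals $\langle a\rangle\cat(y\oplus g)$ such that, for all $b$, $g(b)$ is the least $c$ with $R(y{\restriction}c,a,b)$. They form a $\Pi^0_1$ class with the same Turing degrees as $P$.
\end{proof}

Let $\mathrm{DNC}_2$ be the $\Pi^0_1$ class of all $d\in2^\omega$ such that $d(k)\neq\varphi_k(k)$ whenever $\varphi_k(k)$ converges, and let $\PA=\mathrm{DNC}_2\up$. Every real in $\PA$ computes a member of every nonempty $\Pi^0_1$ subset of $2^\omega$; see \cite{JS,Simpson11}. We also need Simpson's Embedding Lemma.

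\begin{fact}[\cite{Simpson07}]\label{fact:embedding}
If $S\subseteq\omega^\omega$ is $\Sigma^0_3$ and $P\subseteq2^\omega$ is nonempty and $\Pi^0_1$, then there is a nonempty $\Pi^0_1$ class $Q\subseteq2^\omega$ with $Q\equiv_{\mathrm w}S\cup P$.
\end{fact}

\begin{defn}
For $B\in\UU$, let $\LL_B$ be the lattice $\{U\in\UU\mid B\subseteq U\}$, ordered by inclusion.
\end{defn}

By the two facts, the map sending the degree of $P$ to $P\up$ is an order-reversing isomorphism of $\Sw$ onto $\LL_\emptyset\smallsetminus\{\emptyset\}$, and it takes $\Ew$ onto $\LL_\PA$. If it sends $\mathbf b$ to $B$, then it takes $[\mathbf 0,\mathbf b]$ onto $\LL_B$, and $\mathbf b>\mathbf 0$ exactly when $B$ has no computable member. We work with the lattices $\LL_B$ from now on. The operations $\cup,\cap$ and the least element $B$ are definable from the order, so we use them freely in formulas.

\subsection{Some facts about $\Pi^1_1$ predicates}

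\begin{fact}[see \cite{Sacks}]\label{fact:pi11}
The following hold:
\begin{enumerate}
\item The $\Pi^1_1$ predicates are closed under conjunction, disjunction, number quantifiers and universal real quantifiers. There are universal $\Pi^1_1$ predicates.
\item If $\Theta(n,x)$ is $\Pi^1_1$, there are trees $S_n^x$, uniformly computable in $n$ and $x$, such that $\Theta(n,x)$ holds if and only if $S_n^x$ is well-founded.
\item Every $\Pi^1_1$ subset of $\omega^2$ contains the $\Pi^1_1$ graph of a partial function with the same domain.
\item The set $\KO$ is $\Pi^1_1$-complete, and it computes a path through every ill-founded computable tree.
\end{enumerate}
\end{fact}

Fix uniformly computable trees $T_n$ such that $n\in\KO$ if and only if $T_n$ is well-founded. Recall that $\Th(\NN,+,\times,\KO)\equiv_1\KO^{(\omega)}$, and that an $m$-reduction to a theory can be made injective by padding.

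Given $B$, let $L_e=B\cup P_e\up$, where $P_e$ is the $e$-th $\Sigma^0_3$ class. This is an indexing of $\LL_B$ in which $\cup$ and $\cap$ are computable and the relation $L_e\subseteq L_i$ is $\Pi^1_1$.

\begin{lemma}\label{lem:upper}
The lattice $\Sw$ and each lattice $\LL_B$ have $\KO$-computable presentations. Hence their theories are $\leq_1\KO^{(\omega)}$.
\end{lemma}

\begin{proof}
The set $\KO$ decides inclusion and emptiness from indices, so we may represent each element by its least index.
\end{proof}

\begin{lemma}\label{lem:theta}
There is a formula $\theta(n)$ of second order arithmetic which defines $\KO$ in $(\NN,\mathcal A,+,\times,\in)$ whenever $\KO\in\mathcal A\subseteq\mathcal P(\omega)$.
\end{lemma}

\begin{proof}
Let $\theta(n)$ say that no set computes a path through $T_n$, and apply Fact~\ref{fact:pi11}(4).
\end{proof}

\subsection{A graph that defines arithmetic}

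The next fact is folklore.

\begin{fact}\label{fact:graph}
There are a computable symmetric irreflexive graph $G$ on $\omega$ and a computable injection $n\mapsto v_n$ such that the set $\{v_n\mid n\in\omega\}$ and the images of $+$ and $\times$ are definable in $G$ without parameters.
\end{fact}

\begin{proof}
Write $m\mathrel{\varepsilon}n$ if the $m$-th binary digit of $n$ is $1$. For each such pair take new vertices $p,q,r$ and the edges $v_mp$, $pq$, $qv_n$ and $pr$. The $v_n$ are the vertices with more than three neighbours. Moreover $m\mathrel{\varepsilon}n$ if and only if there is a path $v_m,p,q,v_n$ in which $p$ has exactly three neighbours and $q$ has exactly two. Finally, $(\omega,\varepsilon)$ is Ackermann's copy of the hereditarily finite sets. There the Ackermann numbering is definable by recursion, and hence so are $+$ and $\times$.
\end{proof}

Fix $G$ and the defining formulas. If $H$ is any set with a binary relation, $M(H)$ denotes the structure that these formulas define in $H$. In a model of Robinson's finitely axiomatized theory $Q$, let $x\leq y$ mean $\exists z\,(z+x=y)$. The set $\{x\mid x\leq y\}$ has exactly $n+1$ elements if $y$ is the value of the numeral $n$, and it is infinite if $y$ is nonstandard; see \cite[Chapter~I]{HP}.

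\section{Components and traces}\label{sec:components}

We begin with the objects that will serve as vertices.

\begin{defn}
Let $V\subseteq C$ be in $\LL_B$. A \emph{piece of $C$ over $V$} is an $X\in\LL_B$ for which there is $X^*\in\LL_B$ with $X\cup X^*=C$ and $X\cap X^*=V$. A \emph{component of $C$ over $V$} is a piece which is minimal among the pieces different from $V$.
\end{defn}

These are first order notions. By distributivity the pieces form a Boolean algebra, and the components are its atoms. So two distinct components have intersection $V$. The next lemma is close to Shafer's method \cite{Shafer12} of recovering a uniform sequence of meet-irreducible degrees from a single degree.

\begin{lemma}\label{lem:components}
Let $V\in\LL_B$, and let $(a_n)_{n\in\omega}$ be a uniformly $\emptyset'$-computable sequence of reals such that $a_n\notin V$ for all $n$, and $a_n\oplus a_m\in V$ for all $n\neq m$. Then the classes $X_n=V\cup a_n\up$ form a uniform sequence, which lists without repetition the components of $C=\bigcup_nX_n$ over $V$.
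\end{lemma}

\begin{proof}
The singletons $\{a_n\}$ are uniformly $\Pi^0_2$, so the sequence is uniform. We have $X_n\neq V$, and $X_n\cap X_m=V$ for $n\neq m$. Thus the $X_n$ are pairwise incomparable, and $X_n$ is a piece with complement $\bigcup_{m\neq n}X_m$.

It remains to see that every piece $X\neq V$ contains some $X_n$. Take $w\in X\smallsetminus V$ and $n$ with $a_n\leq_{\mathrm T}w$. If $a_n$ were in $X^*$, then $w$ would be in $X\cap X^*=V$. So $a_n\in X$, and $X_n\subseteq X$.
\end{proof}

Call a convergent computation with input $k$ and output $v$ \emph{wrong} if $v\geq2$ or $\varphi_k(k)$ converges to $v$. This is a c.e.\ condition on $k$ and $v$. The following is a routine finite extension argument.

\begin{lemma}\label{lem:z}
There is a uniformly $\emptyset'$-computable sequence $(z_n)_{n\in\omega}$ such that $z_n\notin\PA$ for all $n$, and $z_n\oplus z_m\in\PA$ for all $n\neq m$.
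\end{lemma}

\begin{proof}
We choose strings $\rho_s$, not depending on $n$, and let
\[
z_n=\rho_0\cat\langle2n+\emptyset'(0)\rangle\cat\rho_1\cat\langle2n+\emptyset'(1)\rangle\cat\cdots.
\]
At stage $s=\langle n,e\rangle$, let $\sigma$ be the part of $z_n$ that precedes $\rho_s$. Ask $\emptyset'$ whether there are $\rho$ and $k$ such that $\Phi_e^{\sigma\cat\rho}(k)$ is wrong. If so, let $\rho_s$ be the first such $\rho$ found. Otherwise let $\rho_s$ be empty.

Suppose that $\Phi_e^{z_n}\in\mathrm{DNC}_2$. Then the answer was negative. By searching, for each $k$, for a convergent computation $\Phi_e^{\sigma\cat\rho}(k)$, we obtain a computable member of $\mathrm{DNC}_2$, which is impossible. So $z_n\notin\PA$. If $n\neq m$, then $\emptyset'(s)$ is the parity of $z_n$ at the $s$-th place where $z_n$ and $z_m$ differ. So $z_n\oplus z_m$ computes $\emptyset'$ and lies in $\PA$.
\end{proof}

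We now turn to the reals that will glue two vertices together. For a real or a string $r$, let $r^{[n]}=\{v\mid\langle n,v\rangle\in\range(r)\}$.

\begin{defn}
For a computable tree $S$, let $\Tr(S)$ be the class of reals $r$ such that
\begin{itemize}
\item $|r^{[n]}|\leq n+1$ for all $n$, and
\item for every $m$ there is $\nu\in S$ of length $m$ with $\nu(n)\in r^{[n]}$ for all $n<m$.
\end{itemize}
\end{defn}

The class $\Tr(S)$ is $\Pi^0_2$, uniformly in $S$. Recording a function with a bounded number of guesses is also the idea behind the bounded limit recursiveness of \cite{CS}. The proof below is an effective form of the localization forcing of set theory.

\begin{lemma}\label{lem:trace}
If $S$ is well-founded, then $\Tr(S)=\emptyset$. If $S$ is ill-founded and $x_0,x_1\notin\PA$, then there is $r\in\Tr(S)$ such that $x_0\oplus r\notin\PA$ and $x_1\oplus r\notin\PA$.
\end{lemma}

\begin{proof}
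If $r\in\Tr(S)$, the strings $\nu$ in the definition form an infinite finitely branching subtree of $S$. So the first claim follows from K\"onig's Lemma.

Now let $f\in[S]$. A string $\tau$ \emph{obeys} a function $b$ if $|\tau^{[n]}|\leq b(n)$ for all $n$. A \emph{condition} is a pair $(\sigma,b)$, where $\sigma$ is a string, $b$ is a computable function tending to infinity, and
\[
|\sigma^{[n]}\cup\{f(n)\}|\leq b(n)\quad\text{for all }n.
\]
We build a sequence of conditions in which the strings increase and the functions do not increase at any argument. We start with the empty string and $b(n)=n+1$.

At stage $s=2e+i$, where $i<2$, let $(\sigma,b)$ be the current condition. Choose $m>s$ such that $\sigma^{[n]}=\emptyset$ and $b(n)\geq2$ for all $n\geq m$. Extend $\sigma$ to $\hat\sigma$ by appending the numbers $\langle n,f(n)\rangle$ for $n<m$. Let $c(n)=b(n)$ for $n<m$, and $c(n)=b(n)-1$ for $n\geq m$.

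\emph{Case 1: there are $k$ and $\tau\supseteq\hat\sigma$ obeying $c$ such that $\Phi_e^{x_i\oplus\tau}(k)$ is wrong.} Pass to $(\tau,b)$. This is a condition, since $f(n)\in\tau^{[n]}$ for $n<m$, and $c(n)+1=b(n)$ for $n\geq m$.

\emph{Case 2: otherwise.} Pass to $(\hat\sigma,c)$. This is a condition by the choice of $m$.

Let $r$ be the union of the strings. Then $|r^{[n]}|\leq n+1$ and $f(n)\in r^{[n]}$ for all $n$, so $r\in\Tr(S)$. Suppose that $\Phi_e^{x_i\oplus r}\in\mathrm{DNC}_2$. Then Case~2 held at stage $2e+i$, and every initial segment of $r$ obeys the function $c$ of that stage. So for every $k$ there is $\tau\supseteq\hat\sigma$ obeying $c$ such that $\Phi_e^{x_i\oplus\tau}(k)$ converges. Since $c$ is computable, $x_i$ can find such a computation, and by the case assumption it is not wrong. Hence $x_i\in\PA$, a contradiction.
\end{proof}

To glue many pairs at once, we need the reals used for one pair to stay out of the classes used for the others. We do not arrange this by a construction. Instead we choose the trees by self-reference, in such a way that a failure at one pair would make all the other classes empty. This is a $\Pi^1_1$ version of the argument by which Mostowski \cite{Mostowski} and Kripke \cite{Kripke} obtained independent formulas of arithmetic.

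\begin{lemma}\label{lem:independent}
Let $I\subseteq\omega$ be computable, and let $(X_j)_{j\in I}$ and $(Y_j)_{j\in I}$ be uniform sequences in $\LL_\PA\smallsetminus\{\PA\}$. There is a uniform sequence $(U_j)_{j\in I}$ in $\UU$ such that for every $j\in I$:
\begin{itemize}
\item[$(*)_j$] there are $r\in U_j$, $x\in X_j$ and $y\in Y_j$ such that both $x$ and $y$ compute $r$, and neither $x$ nor $y$ belongs to $\PA\cup\bigcup_{k\in I\smallsetminus\{j\}}U_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Upsilon(a,m,k)$ be a $\Pi^1_1$ predicate such that every $\Pi^1_1$ predicate of $(m,k)$ is obtained by fixing $a$. Choose uniformly computable trees $S_{a,k}$ such that $S_{a,k}$ is well-founded if and only if $\Upsilon(a,a,k)$. Let $U_{a,k}=\Tr(S_{a,k})\up$.

Let $\Fail(a,j)$ say that $j\in I$ and that $(*)_j$ is false for the sequence $(U_{a,k})_{k\in I}$. All the classes involved are uniformly $\Sigma^0_3$, so $\Fail$ is $\Pi^1_1$. By Fact~\ref{fact:pi11}(3) there is a $\Pi^1_1$ predicate $\Sel\subseteq\Fail$ such that, whenever $\Fail(a,j)$ holds for some $j$, $\Sel(a,j)$ holds for exactly one $j$. Fix $a$ such that for all $m$ and $k$,
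\[
\Upsilon(a,m,k)\Leftrightarrow(\exists j\neq k)\Sel(m,j).
\]
Thus $S_{a,k}$ is well-founded if and only if $(\exists j\neq k)\Sel(a,j)$. We claim that $U_k=U_{a,k}$ works.

If not, let $j$ be the unique number with $\Sel(a,j)$. Then $S_{a,j}$ is ill-founded, while $S_{a,k}$ is well-founded for all $k\neq j$. So $U_k=\emptyset$ for $k\neq j$. Choose $x_0\in X_j\smallsetminus\PA$ and $x_1\in Y_j\smallsetminus\PA$, and let $r\in\Tr(S_{a,j})$ be given by Lemma~\ref{lem:trace}. Then $r$, $x_0\oplus r$ and $x_1\oplus r$ witness $(*)_j$. This contradicts $\Fail(a,j)$.
\end{proof}

\section{Coding graphs into $\Ew$ using parameters}\label{sec:graphs}

In this section and the next, formulas are evaluated in $\LL_\PA$.

\begin{defn}\label{def:link}
A quadruple $\bar f=(F,F',W,V)$ \emph{links $X$ to $Y$} if there are no $K,K'\in\LL_\PA$ such that
\[
W\subseteq K\cup K',\qquad K\cap K'\subseteq V,\qquad X\cap F\subseteq K,\qquad Y\cap F'\subseteq K'.
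\]
A family $\mathcal X\subseteq\LL_\PA\smallsetminus\{\PA\}$ is \emph{disjoint} if any two distinct members have intersection $\PA$. Given disjoint families $\mathcal X$ and $\mathcal Y$, we call $\bar f$ a \emph{name} for the relation $\{(X,Y)\in\mathcal X\times\mathcal Y\mid\bar f\text{ links }X\text{ to }Y\}$.
\end{defn}

In the next theorem nothing is assumed about the position of $\mathcal X$ relative to $\mathcal Y$.

\begin{theorem}\label{thm:names}
Let $\mathcal X$ and $\mathcal Y$ each be a disjoint family. Let $R=\{(X_j,Y_j)\mid j\in I\}\subseteq\mathcal X\times\mathcal Y$, where $I$ is computable, both sequences are uniform, and $\{j\in I\mid X_j=X\}$ is computable for each $X\in\mathcal X$. Then $R$ has a name. In particular, every finite subset of $\mathcal X\times\mathcal Y$ has a name.
\end{theorem}

\begin{proof}
Take $(U_j)_{j\in I}$ from Lemma~\ref{lem:independent}, and define members of $\LL_\PA$ by
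\begin{align*}
F&=\PA\cup\bigcup_j(X_j\cap U_j),& W&=\PA\cup\bigcup_jU_j,\\
F'&=\PA\cup\bigcup_j(Y_j\cap U_j),& V&=\PA\cup\bigcup_{j\neq k}(U_j\cap U_k).
\end{align*}

First we check that $X_j$ is linked to $Y_j$. Let $r,x,y$ witness $(*)_j$. Since $U_j$ is upward closed, $x\in X_j\cap F$ and $y\in Y_j\cap F'$. Also $r\in W$ and $x,y\notin V$. Suppose that $K,K'$ satisfy the four inclusions. Then $x\in K$, $y\in K'$ and $r\in K\cup K'$. If $r\in K$, then $y\in K\cap K'\subseteq V$. If $r\in K'$, then $x\in K\cap K'\subseteq V$. Both are impossible.

Next we check that there are no other links. Let $(X,Y)\in(\mathcal X\times\mathcal Y)\smallsetminus R$ and $J=\{j\in I\mid X_j=X\}$. As $J$ is computable, the classes
\[
K=\PA\cup\bigcup_{j\in J}U_j\qquad\text{and}\qquad K'=\PA\cup\bigcup_{j\in I\smallsetminus J}U_j
\]
are in $\LL_\PA$. Clearly $W=K\cup K'$ and $K\cap K'\subseteq V$. For $j\notin J$ we have $X\cap X_j=\PA$, so $X\cap F\subseteq K$. For $j\in J$ we have $Y_j\neq Y$ and hence $Y\cap Y_j=\PA$, so $Y\cap F'\subseteq K'$.
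\end{proof}

\begin{defn}
A \emph{code} is a tuple $\bar c=(C,\bar f)$. It determines a directed graph $G_{\bar c}$:
\begin{itemize}
\item (vertices) these are the components of $C$ over $\PA$;
\item (edges) there is an edge from $X$ to $Y$ if $\bar f$ links $X$ to $Y$.
\end{itemize}
\end{defn}

The graph $G_{\bar c}$ is uniformly definable from $\bar c$, and its vertices always form a disjoint family.

\begin{corollary}\label{cor:code}
Every computable graph on $\omega$ is isomorphic to some $G_{\bar c}$ by the map $n\mapsto\PA\cup z_n\up$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:components} and~\ref{lem:z}, the classes $\PA\cup z_n\up$ are the components of their union $C$ over $\PA$. Apply Theorem~\ref{thm:names}, with $I$ the set of ordered pairs that are edges.
\end{proof}

\section{Interpreting $(\NN,+,\times,\KO)$ in $\Ew$ without parameters}\label{sec:arithmetic}

\begin{defn}
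A code $\bar c$ is \emph{good} if $M(G_{\bar c})$ is a model of $Q$. In this case $n^{\bar c}$ denotes the value of the numeral $n$ in that model. For $X\in M(G_{\bar c})$, we let $[X]_{\bar c}$ be the set of elements that are $\leq X$ in the sense of the model.
\end{defn}

Goodness is a first order property. Let $\bar c_0$ be the code that Corollary~\ref{cor:code} gives for the graph $G$. It is good, its model is standard, and $n^{\bar c_0}=\PA\cup z_{v_n}\up$.

\begin{defn}
Consider the pairs $(\bar c,X)$ with $\bar c$ good and $X\in M(G_{\bar c})$. Write $(\bar c,X)\sim(\bar d,Y)$ if there is a name for a bijection from $[X]_{\bar c}$ onto $[Y]_{\bar d}$. Let $\mathcal N$ be the set of those pairs $(\bar c,X)$ such that for every good $\bar d$ there is $Y$ with $(\bar c,X)\sim(\bar d,Y)$.
\end{defn}

Both $\sim$ and $\mathcal N$ are definable without parameters.

\begin{lemma}\label{lem:standard}
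We have $\mathcal N=\{(\bar c,n^{\bar c})\mid\bar c\text{ is good and }n\in\omega\}$. Moreover, $(\bar c,n^{\bar c})\sim(\bar d,m^{\bar d})$ if and only if $n=m$.
\end{lemma}

\begin{proof}
Each set $[n^{\bar c}]_{\bar c}$ is a disjoint family with $n+1$ members. By Theorem~\ref{thm:names}, every bijection between two such families has a name. This proves the second claim, and it shows that every pair $(\bar c,n^{\bar c})$ is in $\mathcal N$. Conversely, if $(\bar c,X)\in\mathcal N$, then taking $\bar d=\bar c_0$ shows that $[X]_{\bar c}$ is finite. So $X$ is standard.
\end{proof}

We may thus identify $\mathcal N/{\sim}$ with $\NN$. Three classes satisfy $k+m=n$ if and only if they have representatives $(\bar c,X)$, $(\bar c,Y)$, $(\bar c,Z)$ with a common code such that $X+Y=Z$ in $M(G_{\bar c})$. So addition is definable without parameters, and likewise multiplication.

It remains to define $\KO$. For a good code $\bar c$ and $P\in\LL_\PA$, let
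\[
\Set(\bar c,P)=\{n\mid n^{\bar c}\cap P=\PA\}.
\]

\begin{lemma}\label{lem:codeO}
There is $P\in\LL_\PA$ such that $\Set(\bar c_0,P)=\KO$.
\end{lemma}

\begin{proof}
The sequence $(n^{\bar c_0})_{n\in\omega}$ is uniform, so the class
\[
P=\PA\cup\bigcup_n\bigl(n^{\bar c_0}\cap\Tr(T_n)\up\bigr)
\]
is in $\LL_\PA$. By disjointness, $n^{\bar c_0}\cap P=\PA\cup(n^{\bar c_0}\cap\Tr(T_n)\up)$. If $n\in\KO$, then $\Tr(T_n)$ is empty and this class is $\PA$. If $n\notin\KO$, then Lemma~\ref{lem:trace} gives $r\in\Tr(T_n)$ with $z_{v_n}\oplus r\notin\PA$, and $z_{v_n}\oplus r$ belongs to $n^{\bar c_0}\cap P$.
\end{proof}

\begin{theorem}\label{thm:main}
The structure $(\NN,+,\times,\KO)$ is interpretable without parameters in the partial order $\Ew$. Hence $\Th(\Ew)$ is computably isomorphic to $\KO^{(\omega)}$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the family of all sets $\Set(\bar c,P)$. The number represented by $(\bar d,Y)\in\mathcal N$ is in $\Set(\bar c,P)$ if and only if there is $X$ with $(\bar c,X)\sim(\bar d,Y)$ and $X\cap P=\PA$. So $(\NN,\mathcal A,+,\times,\in)$ is interpretable in $\LL_\PA$, and hence in $\Ew$, without parameters. By Lemmas~\ref{lem:codeO} and~\ref{lem:theta}, the formula $\theta$ defines $\KO$ in this structure. Therefore $\KO^{(\omega)}\leq_1\Th(\Ew)$. Lemma~\ref{lem:upper} gives the other reduction, and Myhill's theorem gives the isomorphism.
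\end{proof}

\section{Coding graphs into initial segments using parameters}\label{sec:graphs2}

We now fix any $B\in\UU$ with no computable member, allowing $B=\emptyset$, and work in $\LL_B$. Lemma~\ref{lem:trace} is no longer available. In its place we use the way in which Binns, Shore and Simpson \cite{BSS} avoid a $\Pi^0_1$ class by finite extensions. Lemmas~\ref{lem:dense} and~\ref{lem:a} below, and Lemma~\ref{lem:sigma11} in the next section, are adaptations of their argument.

Let $V=[T]\up$, where $T$ is a computable tree. For a real $x$, let $D_e^x$ be the set of strings $\tau$ such that one of the following holds:
\begin{itemize}
\item there is a string $\eta\notin T$ such that $\Phi_e^{x\oplus\tau}(k)$ converges to $\eta(k)$ for all $k<|\eta|$;
\item there is $k$ such that $\Phi_e^{x\oplus\rho}(k)$ diverges for all $\rho\supseteq\tau$.
\end{itemize}
These sets are c.e.\ in $x'$, uniformly in $e$ and $x$.

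\begin{lemma}\label{lem:dense}
If $g$ has an initial segment in each $D_e^x$, then $x\oplus g\notin V$. If $x\notin V$, then every string has an extension in each $D_e^x$.
\end{lemma}

\begin{proof}
If $g$ extends a member of $D_e^x$, then $\Phi_e^{x\oplus g}\notin[T]$. This gives the first claim. Suppose that $\sigma$ has no extension in $D_e^x$. As the second clause always fails above $\sigma$, the real $x$ computes a sequence $\sigma\subseteq\tau_0\subseteq\tau_1\subseteq\cdots$ such that each $\Phi_e^{x\oplus\tau_k}(k)$ converges. As the first clause always fails, these values form a path through $T$. So $x\in V$.
\end{proof}

\begin{lemma}\label{lem:a}
There is a uniformly $\emptyset'$-computable sequence $(a_n)_{n\in\omega}$ such that for all $n,m$ we have $a_n\oplus a_m\notin B$, and $a_k\nleq_{\mathrm T}a_n\oplus a_m$ whenever $k\notin\{n,m\}$.
\end{lemma}

\begin{proof}
Using $\emptyset'$, we build by finite extensions a real $g$ whose columns are the $a_n$. Apply Lemma~\ref{lem:dense} with $V=B$ and $x$ computable. Since $x\notin B$, we can meet each $D_e^x$ in turn, which ensures $g\notin B$.

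In between we take the usual Kleene--Post steps. To ensure $\Phi_e^{a_n\oplus a_m}\neq a_k$, pick $t$ such that $a_k(t)$ is not yet defined, and ask whether some extension makes $\Phi_e^{a_n\oplus a_m}(t)$ converge. If so, take such an extension in which $a_k(t)$ is defined and differs from the output.
\end{proof}

\begin{defn}\label{def:scode}
An \emph{s-code} is a tuple $\bar d=(V,C,E,C_0,C_1,C_2,V_0,V_1)$ from $\LL_B$ with $V\subseteq C$. It determines a graph $H_{\bar d}$:
\begin{itemize}
\item (vertices) these are the components of $C$ over $V$;
\item (edges) distinct vertices $X,Y$ are adjacent if $U\cap U'\nsubseteq E$ for all $U,U'\in\LL_B$ with $U\cup V=X$ and $U'\cup V=Y$.
\end{itemize}
For $X,Y\in\LL_B$, let $\Next_{\bar d}(X,Y)$ say that for some $i\in\{0,1\}$ there are $K,K'\in\LL_B$ with
\begin{gather*}
C_i\cup C_{i+1}\subseteq K\cup K',\qquad K\cap K'\subseteq V_i,\\
(K\cap C_i)\cup V=X,\qquad(K\cap C_{i+1})\cup V=Y.
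\end{gather*}
The s-code is \emph{good} if $M(H_{\bar d})$ is a model of $Q$ and, for all $X\in M(H_{\bar d})$ and $Y\in\LL_B$, $\Next_{\bar d}(X,Y)$ holds exactly when $Y$ is the successor of $X$ in this model. We then write $n^{\bar d}$ for the value of the numeral $n$.
\end{defn}

\begin{theorem}\label{thm:scode}
There is a good s-code $\bar d_0$ such that $H_{\bar d_0}\simeq G$.
\end{theorem}

\begin{proof}
Take $(a_n)$ from Lemma~\ref{lem:a}. For a computable set $\Gamma$ of two-element subsets of $\omega$, let
\[
J(\Gamma)=B\cup\bigcup_{\{n,m\}\in\Gamma}(a_n\oplus a_m)\up\in\LL_B.
\]
No $a_n$ is in $J(\Gamma)$, and for $n\neq m$ we have $a_n\oplus a_m\in J(\Gamma)$ if and only if $\{n,m\}\in\Gamma$.

\emph{The graph.} Let $V=J([\omega]^2)$, $X_n=V\cup a_n\up$ and $C=\bigcup_nX_n$. Let $E=J(\Gamma)$, where $\Gamma$ is the set of non-edges of $G$. By Lemma~\ref{lem:components} the vertices are the $X_n$. If $U\cup V=X_n$ and $U'\cup V=X_m$, then $a_n\in U$ and $a_m\in U'$, so $a_n\oplus a_m\in U\cap U'$. Hence $X_n$ and $X_m$ are adjacent when $\{n,m\}$ is an edge of $G$. When it is a non-edge, $U=B\cup a_n\up$ and $U'=B\cup a_m\up$ show that they are not adjacent. So $n\mapsto X_n$ is an isomorphism.

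\emph{The successor.} Write $b_n=a_{v_n}$ and $N_n=X_{v_n}$, so that $N_n$ is the number $n$ of the coded model. For $j\leq2$ let $C_j=B\cup\bigcup_kb_{2k+j}\up$. For $i\leq1$ let $V_i=J(\Gamma_i)$, where $\Gamma_i$ consists of all pairs except those of the form $\{v_{2k+i},v_{2k+i+1}\}$. We must show that $\Next_{\bar d_0}(N_n,Y)$ holds if and only if $Y=N_{n+1}$.

For $Y=N_{n+1}$, let $i$ be the parity of $n$, and take
\[
K=B\cup b_n\up\cup b_{n+1}\up,\qquad K'=B\cup\bigcup_{m\neq n,n+1}b_m\up.
\]
These two classes cover $C_i\cup C_{i+1}$. The pairs omitted from $\Gamma_i$ are pairwise disjoint and include $\{v_n,v_{n+1}\}$, so $K\cap K'\subseteq V_i$. The two equations hold because every real computing two different $b_m$ is in $V$.

Conversely, let $i,K,K'$ witness $\Next_{\bar d_0}(N_n,Y)$. For $j\in\{i,i+1\}$ we have
\begin{equation}\label{eq:trace}
(K\cap C_j)\cup V=V\cup\bigcup\{N_{2k+j}\mid k\in\omega,\ b_{2k+j}\in K\}.
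\end{equation}
The inclusion from right to left is clear. For the other, a real $w\in(K\cap C_j)\smallsetminus V$ computes some $b_{2k+j}$. This $b_{2k+j}$ is not in $K'$, as otherwise $w\in K\cap K'\subseteq V_i\subseteq V$. So it is in $K$.

Also, $b_{2k+i}\in K$ if and only if $b_{2k+i+1}\in K$. For otherwise one of them is in $K$ and the other is in $K'$, and their join lies in $(K\cap K')\smallsetminus V_i$. Now \eqref{eq:trace} for $j=i$ shows that exactly one $k$ has $b_{2k+i}\in K$, and that $2k+i=n$ for this $k$. Then \eqref{eq:trace} for $j=i+1$ gives $Y=N_{n+1}$.
\end{proof}

\section{Theories and presentations of initial segments}\label{sec:segments}

We do not know how to compare two s-codes. We show instead that standardness can be recognized within a single s-code. The first step is to replace a $\Sigma^1_1$ class by a member of $\UU$.

\begin{lemma}\label{lem:sigma11}
Let $V\in\LL_B$ and let $Z\subseteq\omega^\omega$ be $\Sigma^1_1$. There is $P\in\LL_B$ containing $V$ such that
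\begin{enumerate}
\item every member of $P\smallsetminus V$ computes a member of $Z$;
\item every member of $Z\smallsetminus V$ is computable from a member of $P\smallsetminus V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose trees $S^x$, uniformly computable in $x$, such that $x\in Z$ if and only if $S^x$ is ill-founded. Write $V=[T]\up$, and form the sets $D_e^x$ for this $T$. Define a partial map $h^x$ on strings as follows. It fixes the empty string, and $h^x(\nu\cat\langle i\rangle)$ is the first extension of $h^x(\nu)\cat\langle i\rangle$ that $x'$ enumerates into $D^x_{|\nu|}$. This map is uniformly partial computable in $x'$, so the relation $h^x(\nu)=\tau$ is $\Sigma^0_2$ in $x,\nu,\tau$.

Let $R$ be the class of reals $x\oplus g$ such that for all $\nu,\tau,i$, if $h^x(\nu)=\tau$ and $\tau\cat\langle i\rangle\subset g$, then
\[
\nu\cat\langle i\rangle\in S^x\quad\text{and}\quad(\forall\rho)\bigl[h^x(\nu\cat\langle i\rangle)=\rho\rightarrow\rho\subset g\bigr].
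\]
The graph of $h^x$ occurs only in hypotheses, so $R$ is $\Pi^0_2$. Let $P=V\cup R\up$.

Suppose that $x\notin V$. By Lemma~\ref{lem:dense}, $h^x$ is total. It preserves proper extension and incompatibility. We claim that
\[
x\oplus g\in R\iff g=\bigcup_nh^x(f{\restriction}n)\text{ for some }f\in[S^x].
\]
From left to right, let $f(n)$ be the entry of $g$ that follows $h^x(f{\restriction}n)$. By induction on $n$, the definition of $R$ gives $f{\restriction}(n+1)\in S^x$ and $h^x(f{\restriction}(n+1))\subset g$. From right to left, if $h^x(\nu)\cat\langle i\rangle\subset g$ then $\nu\cat\langle i\rangle\subset f$, so both requirements are met.

For (1), a real $w\in P\smallsetminus V$ computes some $x\oplus g\in R$. Since $V$ is upward closed, $x\notin V$. By the claim $S^x$ has a path, so $x\in Z$. For (2), let $x\in Z\smallsetminus V$, take $f\in[S^x]$, and let $g=\bigcup_nh^x(f{\restriction}n)$. Then $x\oplus g\in R$ by the claim, and $x\oplus g\notin V$ by Lemma~\ref{lem:dense}.
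\end{proof}

For a good s-code $\bar d=(V,C,\dots)$ and $P\in\LL_B$, let
\[
\Set_{\bar d}(P)=\{X\in M(H_{\bar d})\mid X\cap P\subseteq V\}.
\]

\begin{lemma}\label{lem:comprehension}
If $\bar d$ is a good s-code and $A\subseteq\omega$ is $\Pi^1_1$, then there is $P\in\LL_B$ containing $V$ with $\Set_{\bar d}(P)=\{n^{\bar d}\mid n\in A\}$.
\end{lemma}

\begin{proof}
The formula $\Next_{\bar d}$ is built from inclusions by conjunction, disjunction and existential quantification over $\LL_B$, that is, over indices. So the relation $\Next_{\bar d}(L_e,L_i)$ is $\Pi^1_1$ in $e,i$. Fix an index $e_0$ for $0^{\bar d}$. By goodness, $L_e=n^{\bar d}$ if and only if there are $e_1,\dots,e_n$ such that $\Next_{\bar d}(L_{e_t},L_{e_{t+1}})$ for all $t<n$, and $L_{e_n}=L_e$. This is $\Pi^1_1$ in $e,n$. Therefore
\[
\bigcup_{n\in A}n^{\bar d}=\{x\mid(\exists n,e)[n\in A\wedge L_e=n^{\bar d}\wedge x\in L_e]\}
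\]
is $\Pi^1_1$, and $Z=C\smallsetminus\bigcup_{n\in A}n^{\bar d}$ is $\Sigma^1_1$. Let $P$ be given by Lemma~\ref{lem:sigma11} for $V$ and $Z$.

Let $X=n^{\bar d}$ with $n\in A$, and suppose that $w\in(X\cap P)\smallsetminus V$. Then $w$ computes some $x\in Z$. As $x\in C\smallsetminus X$, it lies in the complementary piece $X^*$. Hence $w\in X\cap X^*=V$, a contradiction. So $X\in\Set_{\bar d}(P)$.

Let $X$ be any other element of the model, standard or not, and take $x\in X\smallsetminus V$. Distinct components have intersection $V$, so $x\in Z$. Some $w\in P\smallsetminus V$ computes $x$, and then $w\in X$. So $X\notin\Set_{\bar d}(P)$.
\end{proof}

We can now use the classical device of requiring induction for the coded sets. For a recent use of it in another distributive lattice, see \cite{Bazhenov}.

\begin{defn}
A good s-code $\bar d$ is \emph{correct} if every set $\Set_{\bar d}(P)$ that contains $0^{\bar d}$ and is closed under successor is the whole of $M(H_{\bar d})$.
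\end{defn}

\begin{theorem}\label{thm:segments}
Let $\mathcal D$ be $\Sw$, or an initial segment $[\mathbf 0,\mathbf b]$ of $\Ew$ or $\Sw$ with $\mathbf b>\mathbf 0$. Then the theory of the partial order $\mathcal D$ is computably isomorphic to $\KO^{(\omega)}$.
\end{theorem}

\begin{proof}
Correctness is a first order property, and the s-code $\bar d_0$ of Theorem~\ref{thm:scode} is correct because its model is standard. Let $\bar d$ be any correct s-code. By Lemma~\ref{lem:comprehension} with $A=\omega$, its model is standard. By the same lemma with $A=\KO$, the sets $\Set_{\bar d}(P)$ include the copy of $\KO$ in this model. So when the set variables range over these sets, the formula $\theta$ of Lemma~\ref{lem:theta} defines that copy.

Given a sentence $\psi$ about $(\NN,+,\times,\KO)$, replace the predicate for $\KO$ by $\theta$. Let $\psi^*$ say that there is a correct s-code $\bar d$ such that the resulting sentence holds in $M(H_{\bar d})$ with the sets $\Set_{\bar d}(P)$. Then $\psi$ is true if and only if $\LL_B\models\psi^*$. Thus $\KO^{(\omega)}\leq_1\Th(\LL_B)$, which covers the initial segments.

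The lattice $\LL_\emptyset$ is the dual of $\Sw$ with a least element adjoined. It is therefore interpretable in $\Sw$ without parameters, and $\Th(\LL_\emptyset)\leq_1\Th(\Sw)$. In all cases the other reduction is Lemma~\ref{lem:upper}.
\end{proof}

Finally, the existential definition of the successor lets a presentation find the coded numbers effectively. Shafer \cite{Shafer12} used the same strategy to recover $\mathbf 0'''$ from $\Es$.

\begin{theorem}\label{thm:presentations}
Let $\mathcal D$ be as in Theorem~\ref{thm:segments}; in particular $\mathcal D$ may be $\Ew$. A real computes a presentation of $\mathcal D$ as a lattice if and only if it computes $\KO$. Even as a partial order, $\mathcal D$ has no hyperarithmetical presentation.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:upper}. For the other, suppose that $x$ computes a copy of the lattice $\LL_B$, and identify the copy with $\LL_B$. By Lemma~\ref{lem:comprehension} choose $P\supseteq V$ with $\Set_{\bar d_0}(P)=\{n^{\bar d_0}\mid n\in\KO\}$. Fix the finitely many elements $\bar d_0$, $0^{\bar d_0}$ and $P$. Given $n^{\bar d_0}$, the real $x$ can search for $i,K,K',Y$ witnessing $\Next_{\bar d_0}(n^{\bar d_0},Y)$. By goodness the search ends, with $Y=(n+1)^{\bar d_0}$. So $x$ computes the map $n\mapsto n^{\bar d_0}$, and it decides whether $n\in\KO$ by testing whether $n^{\bar d_0}\cap P\subseteq V$.

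For $B=\emptyset$, the fixed elements and the witnesses exhibited in Theorem~\ref{thm:scode} are all nonempty, so the same procedure works in a copy of $\Sw$. Lastly, if $x$ computes a copy of the partial order, then $x'$ computes the lattice operations of that copy. Hence $\KO\leq_{\mathrm T}x'$, and $x$ is not hyperarithmetical.
\end{proof}

\section{Open Questions}

By \cite{BSS}, every nontrivial interval of $\Ew$ is infinite. Our construction of a good s-code uses a computable real outside $B$, and so it is tied to initial segments.

\begin{question}
Is the theory of every interval $[\mathbf a,\mathbf b]$ of $\Ew$ with $\mathbf a<\mathbf b$ computably isomorphic to $\KO^{(\omega)}$?
\end{question}

In $\Sw$ we have a definable nonempty family of standard models, but we have not defined the isomorphisms between them.

\begin{question}
Is $(\NN,+,\times)$ interpretable in $\Sw$ without parameters? Is the top of $\Ew$ definable in $\Sw$?
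\end{question}

Theorem~\ref{thm:main} and Lemma~\ref{lem:upper} show that $\Ew$ and $(\NN,+,\times,\KO)$ interpret each other.

\begin{question}
Are these two structures biinterpretable, possibly with parameters? Does $\Ew$ have a nontrivial automorphism?
\end{question}

\end{document}
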